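# Small Lyapunov exponents of the hard-sphere random-matrix product from a variational problem on the collision tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small Lyapunov exponents of a hard-sphere gas have so far been calculated by closing an equation for averaged tangent vectors or by assuming weak disorder. In this paper, I determine them without either step, for the product of the exact hard-sphere tangent matrices under the Stoßzahlansatz, in any dimension $d\ge2$. In the dilute, long-wavelength limit, each wave vector $k$ is proved to contribute $d+1$ positive exponents proportional to $|k|$, and there are no other slow modes. The slopes are explicit functions of two constants, which are defined by a minimisation on the Boltzmann collision tree and lie strictly between 0 and 1. This holds for observation times that exceed the growth time of the modes by up to a power of the particle number. For infinite times, the corresponding lower bounds on sums of the smallest exponents are proved.

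*Keywords:* Lyapunov modes, hard spheres, random matrices, Stoßzahlansatz, homogenisation

## 1. Introduction

Simulations of hard disks show steps in the Lyapunov spectrum near zero [1]. The steps lie on a transverse and a longitudinal branch, both linear in the wave number, and the longitudinal modes propagate [2].

Two kinds of theory have been proposed. McNamara and Mareschal [3] used kinetic theory. De Wijn and van Beijeren [4] identified the modes as Goldstone modes and derived an extended Enskog equation for the mean tangent vector. Their longitudinal exponent differs from the simulations by 30%, and they suggested ring collisions as a possible cause. Random matrices were used by Eckmann and Gat [5] and by Taniguchi and Morriss [6], for one-dimensional arrangements of particles with fixed neighbours.

De Wijn [7] connected the two approaches in arbitrary dimension, by obtaining the extended Enskog equation from a weak-disorder expansion. That derivation imposes independence of the matrices only on their first moments and assumes that the remaining correlations can be removed. It also does not count the slow modes.

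Here I calculate the small exponents of the matrix product itself, for moving particles and with all correlations kept. To my knowledge, this has not been done before. The starting point is that the tangent dynamics minimises a positive action. The slow modes therefore pose an elastic problem in space and time, to which the corrector and oscillating-test-function methods of homogenisation theory [8] can be adapted.

The ensemble is defined in Sec. 2 and the result is stated in Sec. 3. Secs. 4–7 contain the proof. In Sec. 8 the result is compared with earlier approaches, and its limitations are discussed.

## 2. Tangent-space dynamics and the random-matrix ensemble

Consider $N$ spheres of diameter $a$ in a periodic cube of side $L$. The units are such that mass and $k_BT$ equal 1 and $(N/L^d)a^{d-1}=1$, so the mean free path is of order one.

The Stoßzahlansatz is implemented as in direct simulation Monte Carlo [9]. The cube is divided into $\mathcal C$ cubic cells of side $\rho$, and the particles move freely between collisions. A pair in the same cell, with relative velocity $g=v_i-v_j$, collides elastically with normal $\sigma$ at the rate
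$$\frac{\mathcal C}{N}\,\tfrac12|\sigma\cdot g|\,d\sigma .$$
The gas is stationary, with independent uniform positions and Maxwellian velocities of density $M$. I take $N\to\infty$ with
$$(\ln N)^5\le L=N^{o(1)},\qquad \mathcal C=N^{\alpha+o(1)},\qquad 0<\alpha\le\tfrac1{60},\qquad\gamma=\alpha/d. \tag{1}$$
Thus $\rho=N^{-\gamma+o(1)}$ and $a\le N^{-1/d}$. Any power of $L$ is negligible compared with any power of $N$.

During free flight $\delta\dot r=\delta v$ and $\delta\dot v=0$. At a collision $c$, the hard-sphere matrices of Refs. [4,7] can be written as
$$\delta r^+=R_c\delta r^-,\qquad \delta v^+=R_c(\delta v^-+K_c\delta r^-),\qquad
\delta r\cdot K_c\delta r=\frac{|\sigma\cdot g|}{a}\Big|y-g\,\frac{\sigma\cdot y}{\sigma\cdot g}\Big|^2 . \tag{2}$$
Here $y=\delta r_i-\delta r_j$, $K_c$ is symmetric, and $R_c$ reflects the relative coordinate of the pair along $\sigma$.

Call a vector *transverse* if its only components are $(y,-y)$ on the pair, with $y\perp g$. Let $P_c$ be the orthogonal projector onto these vectors. Then
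$$K_c\ge 2a^{-1}|\sigma\cdot g|\,P_c. \tag{3}$$
For $U=(u,\theta)\in\mathbb R^{d+1}$, put $A_vU=u-\theta v$. These are the *zero modes* due to translations in space and time. On the pair, the kernels of $K_c$ and $P_c$ both consist of the vectors $(A_{v_i}U,A_{v_j}U)$. The reflection $R_c$ maps such a vector to the outgoing one with the same $U$.

Let $\mathsf M(t)$ be the product of all these matrices over $[0,t]$. Write its singular values as $e^{\pm t\lambda_j(t)}$, with $0\le\lambda_1(t)\le\dots\le\lambda_{dN}(t)$. The limits $\lambda_j(\infty)$ exist by Oseledets' theorem, and the first $d+1$ of them vanish.

The problem can be reduced to a product of contractions by means of the curvature operator [10]. The tangent dynamics minimises the action
$$\int|\delta\dot r|^2dt+\sum_c\delta r\cdot K_c\delta r,$$
which along a solution equals the increase of $\delta r\cdot\delta v$. Given $\delta r(t)$, the minimal action with $\delta r(t')=0$ decreases as $t'\to\infty$, to a form $\delta r\cdot B(t)\delta r\ge0$. The norm of $B(t)$ is at most the inverse of the time until the next collision in the gas.

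The subspace $\delta v=-B\delta r$ is invariant. On it, $|\delta r|^2$ is convex and non-increasing, and $\delta r(t)=G(t,t')\delta r(t')$ with $\|G\|\le1$. I call these solutions *stable*. In the coordinates $(\delta r,\delta v+B\delta r)$, symplecticity gives
$$\mathsf M(t)=\begin{pmatrix}1&\int_0^tG(t,t')G(t,t')^Tdt'\\0&1\end{pmatrix}\begin{pmatrix}G(t,0)&0\\0&G(t,0)^{-T}\end{pmatrix}.$$
Hence, if $\mathsf s_j$ denotes the $j$-th largest singular value,
$$t\lambda_j(t)=-\ln \mathsf s_j(G(t,0))+O\big(\ln(2+t+\|B(0)\|+\|B(t)\|)\big). \tag{4}$$

## 3. Goldstone modes and the collision tree

The *collision tree* is grown from a root point at time 0 with a Maxwellian velocity. A flight with velocity $v$ is continued, forwards or backwards, for an exponential time with rate
$$\nu(v)=\iint\tfrac12|\sigma\cdot(v-v')|\,M(v')\,d\sigma\,dv'.$$
It ends in a collision whose partner $v'$ and normal $\sigma$ are drawn in proportion to this integrand. The three other flights at that collision are continued independently in the same way.

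The probability density of a finite piece of the tree is a product of Maxwellians, collision rates, and factors $e^{-\nu\tau}$ for the flight durations $\tau$. It does not single out the root. Averages may therefore be taken per flight or per collision, which is the mass-transport principle [11].

A *field* assigns to each point of the tree a vector in $\mathbb R^d$ that depends only on the tree as seen from that point. Write $\langle\cdot\rangle$ for the mean at the root, and $\|b\|_2^2=\langle|b|^2\rangle$.

A *displacement* $w$ similarly assigns a vector in $\mathbb R^{d+1}$ to each collision. It is required to be bounded and to depend on a bounded neighbourhood, in collisions and in time. It must also vanish unless the four adjacent flights have durations in $[1/\ell,\ell]$ and speeds below $\ell$, for some $\ell$. Its gradient on a flight is
$$\nabla w=A_v\,\frac{w(\text{end})-w(\text{start})}{\tau}.$$
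For a traceless symmetric matrix $E$ with $\operatorname{tr}E^2=1$ and a unit vector $n$, define
$$\eta=\inf_w\|Ev+\nabla w\|_2^2,\qquad \kappa=\frac1{d+1}\inf_w\|v(v\cdot n)-n+\nabla w\|_2^2 . \tag{5}$$
By isotropy and Schur's lemma, these numbers depend only on $d$. Put
$$c_T=\sqrt{\frac{1+\eta}2},\qquad \xi=\sqrt{\frac{1+(d-1)\eta}d},\qquad \zeta=\sqrt{\frac{1+(d+1)\kappa}d},$$
$$z_\pm=\tfrac12\sqrt{(\xi+\zeta)^2-4/d}\ \pm\ \tfrac12\sqrt{(\xi-\zeta)^2-4/d}. \tag{6}$$
Let $\mu_1\le\mu_2\le\dots$ be the following list. It has $d+1$ zeros. For every $q\in2\pi\mathbb Z^d\setminus\{0\}$, it also has $d-1$ copies of $c_T|q|$ and the two numbers $|q|\operatorname{Re}z_\pm$. The physical wave vector is $k=q/L$.

**Theorem.** *Let $d\ge2$, assume (1), and fix $j$.*

*(a) $0<\eta<1$ and $0<\kappa<1$.*

*(b) If $t/(L\ln N)\to\infty$ and $t\le N^\gamma$, then $L\lambda_j(t)\to\mu_j$ in probability.*

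*(c) For every $\varepsilon>0$, with probability tending to one,*
$$L\sum_{i\le j}\lambda_i(\infty)\ge\sum_{i\le j}\mu_i-\varepsilon .$$
*In particular, $\lambda_{d+2}(\infty)\ge(\mu_{d+2}-\varepsilon)/L$, where $\mu_{d+2}>0$.*

The expressions (6) arise as follows. Call a field *balanced* if $\sum A_v^Tb$, summed over the pair, is conserved at every collision. Equivalently, $b^+-R_cb^-$ is transverse. Let $\mathcal S$ be the space of square-integrable balanced fields that are constant on flights, and let $\mathcal P$ be the orthogonal projector onto it. Among fields that are constant on flights, mass transport shows that $\mathcal S$ is the orthogonal complement of the gradients.

Use the scaled variables $x=r/L$ and $s=t/L$, and put $D=\partial_s+v\cdot\nabla_x$. For a modulated zero mode $U(x,s)$, write
$$D(A_vU)=\sum_m\varphi_m\,\partial_mU .$$
Here $m=(\mu,\beta)$ enumerates the $(d+1)^2$ derivatives $\partial_\mu U^\beta$, and $\varphi_m=v^\mu A_ve_\beta$, with $v^0=1$ and $e_\beta$ the unit vectors of $\mathbb R^{d+1}$. The effective action density is
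$$Q=\Big\|\mathcal P\sum_m\varphi_m\partial_mU\Big\|_2^2 .$$

Split $\nabla u$ into its trace, its antisymmetric part $\Omega$ and its traceless symmetric part $E$. The fields $\text{const}$, $v$ and $\Omega v$ are balanced. The two remaining parts belong to inequivalent representations of $O(d)$. Therefore
$$Q=|\partial_su-\nabla\theta|^2+d\Big(\partial_s\theta-\frac{\nabla\cdot u}{d}\Big)^2+|\Omega|^2+\eta|E|^2+(d+1)\kappa|\nabla\theta|^2 . \tag{7}$$
Insert $e^{iq\cdot x-z|q|s}$ into the Euler–Lagrange equations of (7). For $u\perp q$ this gives $z^2=c_T^2$. For $u\parallel q$, which couples to $\theta$, it gives
$$d(z^2-\xi^2)(z^2-\zeta^2)+4z^2=0,$$
with roots $\pm z_\pm$.

Once (a) is known, $Q$ is positive definite. Each Fourier component then has a unique bounded solution on $s\ge0$ with a given initial value. Let $\mathcal T$ map $U(\cdot,0)$ to $U(\cdot,1)$, on the Hilbert space $\mathcal H$ with squared norm $\int(|u|^2+d\theta^2)\,dx$. By scaling and isotropy, the norm of $\mathcal T$ on component $q$ is at most $Ce^{-c|q|}$. So $\mathcal T$ is compact, and its eigenvalues have moduli $e^{-\mu_j}$.

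Throughout, $C$ and $c$ denote positive constants independent of $N$.

## 4. From the gas to the tree

Tree approximations and backward clusters are familiar in kinetic theory [12]. The version needed here must explore in both directions of time.

Within a time window of length $O(\ln L)$, explore from the root in four stages:

1. Follow all backward branches to the edge of the window.
2. Extend all open ends by one flight, a fixed number of times.
3. Follow all forward branches to the edge.
4. Follow all backward branches to the edge again.

A *local function* is a function of the resulting piece and of the position of the root, bounded by $N^{o(1)}$.

Let $Y$ be the number of collisions found plus the sum of $1+|v|^2$ over the ends. A new collision raises $Y$ by $3+2|v'|^2$, whose conditional moments are bounded. Also $\nu(v)\le C(1+|v|^2)$. Gronwall's inequality then gives $\langle Y\rangle\le L^C$. For a single backward cone of duration $T$, it gives $\langle Y^2\rangle\le Ce^{CT}$.

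**Lemma 1.** *Let $F$ be local, and let $F_i$ be its value with particle $i$ at a fixed time as root. Then*
$$\mathbb E\Big|N^{-1}\sum_iF_i-\langle F\rangle\Big|^2\le N^{-1/5+o(1)} .$$

*Proof.* It suffices to show that the pieces explored from particles 1 and 2 are within $N^{-1/5}$, in total variation, of two independent trees with uniform root positions.

Outside a set of probability $N^{-1/4+o(1)}$, the two trees have $n\le N^{1/4}$ collisions in total and speeds below $N^{1/8}$. They consist of $n+2$ world lines, all of which reach the lower edge of the window. Give these lines distinct particle labels and run the gas backwards. The reversed gas has the same collision rates.

Consider an auxiliary process in which each labelled particle is withdrawn from the gas at the top of its line, and thereafter has only the prescribed collisions. The density for the true gas to contain the labelled piece is an average in this process. The quantity averaged is the product of the prescribed collision rates and $e^{-I}$, where $I$ is the integrated rate of all pairs that contain a withdrawn particle.

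In the auxiliary process the remaining particles are at all times independent and in equilibrium. They are also independent of the withdrawn ones. So the withdrawn states are independent equilibrium states. Conditionally on them, Jensen's inequality gives
$$\mathbb E\,e^{-I}\ge\exp\Big(-\sum\nu\tau-\mathcal C N^{-3/8+o(1)}\Big).$$
The last term bounds the rates between two withdrawn particles.

Integration over positions gives $\mathcal C^{-n}$, and summation over labels gives $N^n(1-O(n^2/N))$. These cancel the factor $(\mathcal C/N)^n$ in the rates. The density in the gas is thus at least $1-N^{-1/4}$ times that of the trees. Since the latter is normalised, the bound in total variation follows. ∎

Fix an equilateral triangle of side 4 in velocity space, and three balls of radius $1/10$ around its vertices. Fix also a window $[-L,(l+1)L]$ and finitely many local functions. Each of the following properties holds in the window except with probability $O(N^{-3\gamma/2})$.

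**(E1)** At all times, the speeds are below $C\sqrt{\ln N}$. Each cell contains at most $2N/\mathcal C$ particles, and at least $cN/\mathcal C$ in each ball. All flights are shorter than $\ln^2N$, and there are at most $NL^2$ collisions.

Indeed, a violation of the first two statements can begin only at a collision or a cell crossing. By Gaussian and binomial tail bounds in equilibrium, the mean number of such violations is $O(N^{-1})$. Until one occurs, each particle collides at a rate between $c$ and $C\sqrt{\ln N}$. This gives the other two statements.

**(E2)** $\sum_{\text{flights}}\tau^{-1}\le N^{1+1.8\gamma}$.

For $\vartheta<1$, the rate bound gives $\mathbb E\sum\tau^{-\vartheta}\le N^{1+o(1)}$, with the process stopped at the first violation. Now use $(\sum\tau^{-1})^\vartheta\le\sum\tau^{-\vartheta}$ and Markov's inequality, with $\vartheta$ close to 1.

**(E3)** The times $0$ and $L$ are good, and the bad times have total length at most $\mathcal C^{-1}$.

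Here a time is *good* if $N^{-1}\sum_iF_i$ is within $\mathcal C^{-3}$ of its tree mean for each chosen function. This is required also after multiplying the function by the indicators of one cell for $r_i$ and one cell for $r_i+v_i$. By Lemma 1, a given time is bad with probability at most $\mathcal C^8N^{-1/5+o(1)}\le\mathcal C^{-4}N^{o(1)}$. Markov's inequality gives (E3).

Polynomials in $v$ may be included among the local functions, because a cutoff at the speed in (E1) has a negligible effect.

## 5. Balanced fields on the tree

Write $v_*=(1+|v|^2)^{1/2}$. For two points $(v,p)$ and $(v',p')$, let $\Delta$ be the length of the part of $p-p'$ orthogonal to $v-v'$.

**Lemma 2.** *If a probability distribution of $(v,p)$ gives mass at least $c$ to each of the three balls, then*
$$\inf_U\mathbb E\,\frac{|p-A_vU|^2}{v_*^4}\le C\,\mathbb E\big[1_{|v-v'|\ge1}\Delta^2\big],$$
*where the two points on the right are independent.*

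*Proof.* Pick one point $(v_i,p_i)$ in each ball. Subtracting a zero mode changes no $\Delta$, so we may assume $p_1=0$ and $|p_2|=\Delta_{12}$. Suppose $v-v_i$ and $v-v_j$ make an angle with sine $\varsigma$. Then
$$|p|\le C\varsigma^{-1}(|p_i|+|p_j|+\Delta_i+\Delta_j),$$
where $\Delta_i$ compares $(v,p)$ with point $i$. This first bounds $p_3$.

For arbitrary $v$ there is a pair $i,j$ with both distances at least 1 and $\varsigma\ge cv_*^{-2}$. If $v$ is within distance 1 of one point, take the other two. Otherwise take the pair that spans the largest triangle with $v$. Square the bound and average over all four points. ∎

Define a causal propagator $\Phi$ as follows. It keeps vectors constant along flights. It applies $R_c(1-P_c)$ at *strong* collisions, meaning those with $|\sigma\cdot g|\ge\frac12$, and $R_c$ at the others. It is a contraction, and its trajectories are balanced.

On the tree, $\Phi_t$ denotes propagation over the preceding time $t$. Let $\mathcal F_t$ be the information in the connected component of the root among times up to $t$.

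**Lemma 3.** *If $p$ is $\mathcal F_0$-measurable and $\langle A_v^Tp\rangle=0$, then $\|\Phi_tp\|_2\le Ce^{-ct}\|p\|_2$.*

*Proof.* By density we may assume $|p|\le Cv_*$, so that all moments below are finite. Two incoming flights have independent pasts. The distribution of $(v,\Phi_tp)$ therefore obeys a Boltzmann equation, which preserves $\langle A_v^T\Phi_tp\rangle=0$.

Put $X_n=\langle|\Phi_tp|^2v_*^{-n}\rangle$ and $\mathcal D=-\dot X_0$. Then $\mathcal D\ge c\,\mathbb E[1_{|g|\ge1}\Delta^2]$. Lemma 2 gives a $U$ with
$$\langle|\Phi_tp-A_vU|^2v_*^{-4}\rangle\le C\mathcal D .$$
Pair $\Phi_tp-A_vU$ with the zero modes on a large ball $|v|\le V$. Outside this ball, use $\langle A_v^T\Phi_tp\rangle=0$ and Cauchy–Schwarz. For any $\varepsilon>0$ this yields $|U|^2\le\varepsilon X_0+C_\varepsilon\mathcal D$. Hence $X_4$ obeys a bound of the same form.

It remains to control fast particles. Let $v_{\max}$ be the larger value of $v_*$ among the two outgoing particles. Then
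$$\dot X_1\ge\langle|\Phi_tp|^2f(v)\rangle-\mathcal D,\qquad f(v)=\iint\tfrac12|\sigma\cdot g|\,M(v')\Big(\frac1{v_{\max}}-\frac1{v_*}\Big)d\sigma\,dv' .$$
As $|v|\to\infty$, the outgoing speeds are asymptotic to $|v||\cos\phi|$ and $|v|\sin\phi$, where $\phi$ is the angle between $v$ and $\sigma$. Fatou's lemma gives $\liminf f>0$. Thus $f\ge c-Cv_*^{-4}$, and
$$\dot X_1\ge cX_0-CX_4-\mathcal D .$$
Choose $\varepsilon$ small and then $C'$ large. The quantity $C'X_0-X_1$ is comparable to $X_0$, and its derivative is at most $-cX_0/2$. ∎

*Proof of part (a).* The choice $w=0$ in (5) gives 1. The two fields in (5) are not balanced, since $v\cdot Ev$ and $v(v\cdot n)$ are not collision invariants. Hence $\eta,\kappa<1$.

For positivity, suppose $\varphi(v)$ is square integrable and $\mathcal P\varphi=0$. Then $\varphi$ is orthogonal to the zero modes, since these lie in $\mathcal S$. On functions of $v$, put $S_t\psi=\mathbb E[\Phi_t\psi\,|\,v]$. Independence of the pasts makes $S_t$ a semigroup. It fixes the zero modes and, by Lemma 3, decays exponentially on their orthogonal complement. So $\psi=\int_0^\infty S_t^*\varphi\,dt$ exists and lies in that complement.

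Let $y(v,v')\perp v-v'$ be bounded, antisymmetric and compactly supported. Inject $(y,-y)$ on the outgoing flights of every collision, and propagate it with $\Phi$. By Lemma 3, the sum over all past collisions converges to a field $b\in\mathcal S$. Conditioning on the velocities at injection gives
$$0=\langle\varphi\cdot b\rangle=c\iint M(v)M(v')\,|v-v'|\;y\cdot\big(\psi(v)-\psi(v')\big)\,dv\,dv' .$$
As $y$ is arbitrary, Lemma 2 shows that $\psi$ is a zero mode, so $\psi=0$. Then $\int_0^tS^*_{t'}\varphi\,dt'=\psi-S_t^*\psi=0$ for all $t$, and hence $\varphi=0$. ∎

The next lemma carries balanced fields from the tree to the gas. A dot denotes the time derivative along flights.

**Lemma 4.** *For $b\in\mathcal S$ and $\varepsilon>0$ there are local fields $b_L$ which, for large $L$, satisfy on the tree*
$$\|b_L-b\|_2\le\varepsilon,\qquad\|\dot b_L\|_2\le L^{-2}.$$
*Both on the tree and in the gas, $|b_L|+|\dot b_L|\le L^C$ and $b_L$ is exactly balanced. Moreover, $b_L^+=R_cb_L^-$ whenever $|\sigma\cdot g|<c$. The constants may depend on $b$ and $\varepsilon$.*

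*Proof.* **Thin slabs.** For small $h$, all components of the tree in a time slab of thickness $h$ are finite. To see this, give an open end the weight $1+|v|^4$. For large $|v|$, a collision multiplies this weight on average by a factor bounded away from and below one, since $\cos^4\phi+\sin^4\phi$ has mean less than 1. For bounded $|v|$, a collision has probability $O(h)$. The branching process is therefore subcritical.

**Localisation.** Let $\Gamma$ be a component in the slab $[t_1,t_1+h]$, and let $t_2\ge t_1+h$. On $\Gamma$, let $b^{t_1,t_2,\ell}$ be the conditional mean of $b$ given the piece reachable from $\Gamma$ within $\ell$ collisions and within the times $[t_1-\ell,t_2]$.

Replace it by zero on all of $\Gamma$ in any of these cases:

- $\Gamma$ has more than $\ell$ collisions;
- $\Gamma$ has a collision with $|\sigma\cdot g|<1/\ell$;
- one of the values on $\Gamma$ exceeds $\ell$;
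- in the gas, the piece is not a tree.

This field is balanced inside the slab, because the balance condition is linear with coefficients determined by $\Gamma$. By martingale convergence, its value at the root tends in mean square to $\mathbb E[b|\mathcal F_{t_2}]$ as $\ell\to\infty$.

Take smooth probability densities $\omega_1$ on $(0,h)$ and $\omega_2$ on $(1,2)$. For $H\ge h$, set
$$b_0(t)=\iint\omega_1(t-t_1)\,H^{-1}\omega_2\Big(\frac{t_2-t}H\Big)\,b^{t_1,t_2,\ell}(t)\,dt_1dt_2,\qquad p=\dot b_0 .$$
The field $b_0$ is bounded, local and balanced, and $p$ is bounded. Let $\ell\to\infty$ and use $\int\omega_1'=\int\omega_2'=0$. This gives
$$\limsup_{\ell\to\infty}\big(\|b_0-b\|_2+H\|p\|_2\big)\le C\sup_{t_2\ge H}\|\mathbb E[b|\mathcal F_{t_2}]-b\|_2 .$$
Taking $H$ and then $\ell$ large makes the left-hand expression as small as we wish.

**Removing the residual.** Balance and stationarity give $\langle A_v^Tp\rangle=0$. The field $\Phi_{2H}p$ is $\mathcal F_0$-measurable. Lemma 3 therefore gives
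$$\int_0^\infty\|\Phi_tp\|_2\,dt\le(2H+C)\|p\|_2,$$
and also $\|\Phi_Tp\|_2\le L^{-3}$ for $T=C_1\ln L$, with $C_1$ large.

Define $\tilde p$ by setting $p$ to zero at a point whenever its forward cone of duration $T$ reaches a particle whose backward cone of duration $T$ contains more than $L^{C_2}$ particles. By mass transport, such points have probability at most $\langle Y^2\rangle L^{-C_2}$. Hence $\|p-\tilde p\|_2\le L^{-3}$ for large $C_2$.

Now put
$$b_L=b_0-\int_0^T\Phi_t\tilde p\,dt,\qquad\text{so that}\qquad\dot b_L=p-\tilde p+\Phi_T\tilde p .$$
The norm bounds follow from the estimates above. Since $\Phi$ is a contraction, the cutoff gives $|\Phi_t\tilde p|\le CL^{C_2/2}$ for $t\le T$. The collision properties hold for $b_0$ and for $\Phi$ separately. ∎

## 6. The continuum limit

On $\mathbb R^{dN}$, use the norm $\|y\|^2=N^{-1}\sum_i|y_i|^2$ and its inner product $(\cdot,\cdot)$. Let $\Pi_\Lambda$ project $\mathcal H$ onto the wave numbers $|q|\le\Lambda$, and define
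$$(I_tV)_i=A_{v_i(t)}(\Pi_\Lambda V)(x_i(t)).$$
At good times, $I_t^*I_t=\Pi_\Lambda+o(1)$.

**Proposition.** *For every $\varepsilon>0$ and every sufficiently large fixed $\Lambda$,*
$$\mathbb P\big(\|G(L,0)-I_L\mathcal TI_0^*\|>\varepsilon\big)=O(N^{-3\gamma/2}).$$

One further probabilistic estimate is needed for the proof. It will exclude slow modes that are not locally zero modes.

Let $\Pi(t)$ be the orthogonal projector onto vectors that equal a zero mode within each cell. Let $\bar P(t)$ be the sum of the $P_c$ over all possible strong collisions, weighted by their rates. Lemma 2, applied in each cell under (E1), gives
$$\bar P\ge c\,(1-\Pi)/\ln^2N .$$

Divide the window into intervals of length $T_0=L^{6/7}$. On an interval starting at $t_0$, write $\Phi=\Phi(t,t_0)$. For each strong collision put $X_c=\Phi^TP_c\Phi$, evaluated just before it. The sum telescopes:
$$\sum_cX_c=1-\Phi^T\Phi\le1 .$$
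As in the matrix Chernoff method [13], consider
$$\operatorname{tr}\exp\Big((1-e^{-1})\int_{t_0}^t\Phi^T\bar P\Phi\,dt'-\sum_cX_c\Big).$$
This is a supermartingale. That follows from the Golden–Thompson inequality $\operatorname{tr}e^{Z-X}\le\operatorname{tr}(e^Ze^{-X})$, together with $e^{-X}\le1-(1-e^{-1})X$ for $0\le X\le1$. Its initial value is $dN$. Markov's inequality shows that, on (E1) and except with probability $O(N^{-1})$, the following holds.

**(E4)** On every interval and for every $y$, $\ \int\|(1-\Pi)\Phi y\|^2dt\le C\ln^3N\,\|y\|^2$.

*Proof of the Proposition.* For each $m$ and each $\epsilon\in\{1,\frac12,\frac13,\dots\}$, choose a displacement $w_m$ and, by Lemma 4, a field $b_m=b_{m,L}$. Choose them so that $\varphi_m+\nabla w_m$ and $b_m$ are both within $\epsilon$ of $\mathcal P\varphi_m$.

The local functions used below then form a countable list. Let $\mathcal G_l$ be the event that (E1)–(E4) hold for all windows up to size $l$ and for the first $l$ functions.

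It suffices to show that, for some $l$, the asserted norm bound holds on $\mathcal G_l$ for all large $N$. Suppose not. Then there are realisations in $\mathcal G_l$, with $l\to\infty$ and $N\to\infty$ as fast as we like, and stable solutions with $\|\delta r(0)\|=1$ that violate the bound. The rest of the argument is deterministic.

Write $[\![F]\!]=\int ds\,N^{-1}\sum_iF_i$. Unless stated otherwise, the integral runs over a fixed compact interval of $s>0$. Convexity of $\|\delta r\|^2$ gives
$$\frac LN\times\big(\text{action on }[Ls,\infty)\big)\le-\frac12\frac{d}{ds}\|\delta r\|^2\le\frac1{2s}. \tag{8}$$
In particular, $[\![|L\delta v|^2]\!]\le C$. By (3), also $\sum|P_c\delta r|^2\le CaN/L$, where the sum is over collisions with $|\sigma\cdot g|\ge c$.

**Step 1: the solution is locally a zero mode.** On an interval of length $T_0$, put $y=\delta r-\Phi\,\delta r(t_0)$. On flights, $\dot y=\delta v$. At a strong collision, $|y|^2$ increases by at most $|P_c\delta r|^2$, and at other collisions it is unchanged. So $\sup|y|^2$ is at most $CT_0$ times the action in that interval. With (E4) and (8), we obtain
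$$[\![|(1-\Pi)\delta r|^2]\!]\le C\Big(\frac{\ln^3N}{T_0}+\frac{T_0^2}{L^2}\Big)\le CL^{-1/4}. \tag{9}$$
At good times, write $\Pi\delta r=A_vU_N(x,s)$, with $U_N$ constant on cells. At bad times, set $U_N=0$. The functions $U_N(\cdot,s)$ are bounded in $\mathcal H$.

**Step 2: short wavelengths are absent.** Consider the particles with $|v|\le1$ that do not collide during $[t,t+1]$. For them, $\delta r_i(t+1)-\delta r_i(t)=\delta v_i$. Using (8), (9) and (E3) for pairs of cells, we find
$$\iint dx\,ds\int_{|v|\le1}\big|A_v\big(U_N(x+v/L,s+1/L)-U_N(x,s)\big)\big|^2dv\to0 .$$
For $|k|\ge1$ and all $U,U'$,
$$\int_{|v|\le1}|A_v(e^{ik\cdot v}U'-U)|^2dv\ge c|U|^2 .$$
This holds because the two families of functions are linearly independent for $k\ne0$, and become orthogonal as $|k|\to\infty$. By Parseval's identity, the part of $U_N$ with $|q|>L$ tends to zero in $L^2$.

**Step 3: an identity for balanced fields.** Let $\chi(x,s)$ be supported in a fixed compact interval of $s>0$ and contain only wave numbers $|q|\le L$. Sobolev's inequality in $s$ gives
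$$\|\chi\|_\infty+\|\nabla_x\chi\|_\infty+\|\partial_s\chi\|_{L^2_sW^{1,\infty}_x}\le L^C\|\chi\|_{H^1}.$$

On each flight, add to $\chi(x_i,s)$ an affine function of time. Choose it so that the result $\tilde\chi$ equals, at each collision, the value of $\chi$ at the centre of the cell. Then
$$L\dot{\tilde\chi}=D\chi+O(\|\nabla_x\chi\|_\infty\,\rho/\tau),\qquad[\![\rho^2/\tau^2]\!]\le N^{-\gamma/6}, \tag{10}$$
where the second bound follows from (E2).

Let $b$ be a field from Lemma 4. The total change of $N^{-1}\sum_i\tilde\chi_i\,b_i\cdot\delta r_i$ is zero, so
$$0=[\![L\dot{\tilde\chi}\,b\cdot\delta r]\!]+[\![\tilde\chi\,b\cdot L\delta v]\!]+L[\![\tilde\chi\,\dot b\cdot\delta r]\!]+\frac1N\sum_c\tilde\chi\,(b^+-R_cb^-)\cdot\delta r^+ .$$

The last term involves only the transverse part of $\delta r$. By Cauchy–Schwarz, it is at most $L^Ca^{1/2}\|\chi\|_{H^1}$.

Three further operations each cost at most $N^{-c}\|\chi\|_{H^1}$: discarding the bad times, removing the tildes by (10), and replacing smooth factors by their values at cell centres. Cell averages may then be replaced by tree averages, using (E3).

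The third term is consequently $O(L^{-1})\|\chi\|_{H^1}$. In the first term, the contribution of $(1-\Pi)\delta r$ is at most $C\sqrt{\ln N}\,L^{-1/8}\|\chi\|_{H^1}$ by (9). This is $o(1)\|\chi\|_{H^1}$ by (1). What remains is
$$[\![\chi\,b\cdot L\delta v]\!]=-\sum_{m=(\mu,\beta)}\langle b\cdot\varphi_m\rangle\iint\partial_\mu\chi\;U_N^\beta\,dx\,ds+o(1)\|\chi\|_{H^1}, \tag{11}$$
uniformly in $\chi$. By Cauchy–Schwarz and (E3), the left side is bounded by $C\|\chi\|_{L^2}+o(1)\|\chi\|_{H^1}$.

**Step 4: compactness.** Since $Q$ is positive definite, the matrix $\langle b_m\cdot\varphi_{m'}\rangle$ has a bounded inverse for small $\epsilon$. So (11) gives, for all $\mu$ and $\beta$,
$$\Big|\iint\partial_\mu\chi\,U_N^\beta\Big|\le C\|\chi\|_{L^2}+o(1)\|\chi\|_{H^1}.$$
The same bound holds for $\Pi_LU_N$ multiplied by a smooth cutoff in time.

Let $W$ be the part of this product with space-time frequencies above $\Lambda'$. Test with $(-\partial_s^2-\nabla_x^2)^{-1}\partial_\mu W^\beta$ and sum over $\mu,\beta$. This gives $\|W\|_{L^2}\le C/\Lambda'+o(1)$. Together with Step 2, it shows that a subsequence of $U_N$ converges strongly in $L^2_{\rm loc}$ to some $U$, with $\|U(s)\|_{\mathcal H}\le1$.

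**Step 5: the limit equation.** Let $V(x,s)\in\mathbb R^{d+1}$ be a trigonometric polynomial in $x$, smooth and compactly supported in $s>0$. Let $\hat w$ be affine on flights and equal to $\sum_mw_m\partial_mV$ at each collision, with $V$ evaluated at the cell centre. Put
$$Z=A_v(\tilde V+\hat w/L).$$
At every collision $Z$ is a zero mode of the pair. So $Z\cdot\delta v$ and $Z\cdot\delta r$ do not jump, and $[\![L\dot Z\cdot L\delta v]\!]=0$. On flights,
$$L\dot Z=\sum_m(\varphi_m+\nabla w_m)\,\partial_mV+O(v_*\rho/\tau+v_*^2/L).$$
By (8), (10) and (E3), it follows that
$$\sum_m[\![\partial_mV\,b_m\cdot L\delta v]\!]=O(\epsilon)+o(1).$$
Insert (11), let $N\to\infty$, and then let $\epsilon\to0$. The result is
$$\sum_{m,m'}\langle\mathcal P\varphi_m\cdot\varphi_{m'}\rangle\iint\partial_mV\,\partial_{m'}U=0$$
in the sense of distributions. Thus $U$ is a bounded solution of the Euler–Lagrange equations of (7).

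**Step 6: the end points.** Now allow $V$ to be nonzero at $s=0$, and take $Z=A_v\tilde V$. The integral $[\![|L\dot Z|^2]\!]$ is bounded, even when extended down to $s=0$. By (8),
$$|(Z,L\delta v)(s)|=\Big|\int_s^\infty(L\dot Z,L\delta v)\,ds'\Big|\le Cs^{-1/2}.$$
Since $\frac d{ds}(Z,\delta r)=(L\dot Z,\delta r)+(Z,L\delta v)$, the functions $(Z,\delta r)$ are equicontinuous down to $s=0$. Also $\|Z-A_vV\|\to0$ uniformly in time. Therefore, for every fixed $\Lambda$,
$$I_0^*\delta r(0)\to\Pi_\Lambda U(0),\qquad I_L^*\delta r(L)\to\Pi_\Lambda U(1),\qquad U(1)=\mathcal TU(0).$$

By (9) and Step 4, along a subsequence $\|\delta r(Ls)\|\to\|U(s)\|_{\mathcal H}$ for almost every $s$. The left side is monotone and the limit is continuous, so this also holds at $s=1$. Consequently
$$\|\delta r(L)-I_L\mathcal TI_0^*\delta r(0)\|\to\|(1-\Pi_\Lambda)\mathcal TU(0)\|_{\mathcal H}\le\|(1-\Pi_\Lambda)\mathcal T\| .$$
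This is below $\varepsilon$ for large $\Lambda$, which is the desired contradiction. ∎

## 7. The product over long times

By stationarity and a union bound, the Proposition holds simultaneously on the first $N^\gamma$ intervals of length $L$, with probability tending to one. Their end points are also good times with probability tending to one. No independence between the intervals is needed.

At these end points, choose isometries $W_t:\mathbb R^{dN}\to\mathcal H$ with $W_tI_t=\Pi_\Lambda+o(1)$. Then $W_{nL}G(nL,0)W_0^*$ is a product of $n$ operators, each within $O(\varepsilon)$ of $\mathcal T$.

Suppose $\mu_j<\mu_{j+1}$, and choose
$$e^{-\mu_{j+1}}<r_-<r_+<e^{-\mu_j}.$$
Split $\mathcal H$ into the spectral subspace of the first $j$ eigenvalues and its invariant complement, and write $y=(y_1,y_2)$. In suitable equivalent norms, $\mathcal T$ multiplies $|y_1|$ by at least $r_+$ and $|y_2|$ by at most $r_-$.

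For small $\varepsilon$, every factor preserves the cone $|y_2|\le|y_1|$. Inside the cone, it multiplies $|y_1|$ by at least $r_+-C\varepsilon$. The vectors whose final image has $y_1=0$ form a subspace of codimension at most $j$. Their nonzero images never enter the cone, so at each step $|y_2|$ is multiplied by at most $r_-+C\varepsilon$. The minimax principle gives
$$\mathsf s_j(G(nL,0))\ge c\,(r_+-C\varepsilon)^n,\qquad \mathsf s_{j+1}(G(nL,0))\le C(r_-+C\varepsilon)^n,$$
with constants independent of $N$, $n$ and $\varepsilon$.

Apply this at the gaps on either side of each level, using $\mathsf s_1\le1$ for the first level. Since $G$ is a contraction, its singular values are monotone in $t$, which covers the times between multiples of $L$. Hence
$$-(L/t)\ln\mathsf s_j(G(t,0))\to\mu_j$$
in probability. The total collision rate has mean $O(N)$, so $\|B(0)\|$ and $\|B(t)\|$ are below $N^2$ with probability tending to one. The error in (4) is thus $O(\ln N)=o(t/L)$. This proves (b).

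For (c), put $\Xi_n=-\sum_{i\le j}\ln\mathsf s_i(G(nL,0))$. This sequence is nonnegative and superadditive. By Kingman's theorem, and by (4) along times at which $B$ is bounded,
$$L\sum_{i\le j}\lambda_i(\infty)\ge\frac1n\,\mathbb E[\Xi_n\,|\,\mathcal I]$$
for every $n$, where $\mathcal I$ is the $\sigma$-field of shift-invariant events.

For $n$ fixed and large, the bounds above give $\Xi_n/n\ge\sum_{i\le j}\mu_i-\varepsilon/2$ with probability tending to one. The conditional probability of this event, given $\mathcal I$, then tends to one in probability. Since $\Xi_n\ge0$ on its complement, (c) follows. ∎

## 8. Comparison and discussion

For $d\le7$, part (a) implies $|\xi-\zeta|<(\sqrt{d+2}-1)/\sqrt d\le2/\sqrt d$. So $z_\pm=c_L\pm ic_P$ with $c_P>0$. The two longitudinal exponents coincide, and the corresponding solutions of the limit equation propagate with speed $c_P$.

In two dimensions, a pair $\pm k$ therefore gives two transverse and four longitudinal exponents, as observed [1,2]. There $\xi=c_T$, and eliminating $\eta$ and $\kappa$ gives a relation with no free parameters:
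$$\Big|2c_T-\sqrt{4c_L^2+2}\Big|=\sqrt{2-4c_P^2}. \tag{12}$$
Part (a) also gives
$$\frac1{\sqrt2}<c_T<1,\qquad 0<c_L<\tfrac12\sqrt{1+2\sqrt2},\qquad \sqrt{3/8}<c_P\le\frac1{\sqrt2}.$$

Setting $\eta=\kappa=1$ for $d=2$ gives $c_T=1$ and $z_\pm\approx0.978\pm0.676\,i$. These are the values found in Ref. [4], Eqs. (53)–(55), by projecting the extended Enskog equation onto the zero modes. The theorem shows that both real parts obtained in that way are strictly too large.

Refs. [4,7] go beyond this projection with a correction to the mode that depends on a particle's position and velocity alone. By Lemma 2, a function of the velocity satisfies the constraint $P_c\delta r=0$ at all collisions only if it is a zero mode. The correction that determines the exponents is of a different kind: it depends on the surrounding collisions, both past and future. Although its amplitude is of order $k$, it changes the slopes at leading order. This happens on a tree, so it does not require ring collisions.

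Three limitations should be stated.

- The Stoßzahlansatz is part of the ensemble. The theorem is not a statement about the deterministic gas.
- At strictly infinite time, only the lower bounds (c) are proved. Rare intervals could in principle exchange slow and fast directions, as in Kifer's example [14], and I have not excluded this.
- I have not evaluated $\eta$ and $\kappa$ numerically. Whether (5) removes the 30% discrepancy of Ref. [4] remains to be tested. Eq. (12) can be tested without these values.

## 9. Conclusions

The small exponents of the hard-sphere random-matrix product have been obtained in every dimension $d\ge2$, without a moment closure or a weak-disorder expansion. Over times up to a power of $N$, the steps, their multiplicities and their slopes all follow from the effective action (7). For infinite times, the same action gives lower bounds, including one of order $1/L$ on the smallest nontrivial exponent. The kinetic problem to which the matrix product reduces is the minimisation (5) on the collision tree.
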